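\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Nc}{\mathcal{N}_c}
\newcommand{\J}{\mathcal{J}}
\newcommand{\codim}{\mathop{\rm codim}\nolimits}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\unskip\nobreak\hskip5pt\hbox{\vrule width4pt height6pt depth1.5pt}
\par\vspace{2ex}}

\begin{document}

\title{Sharp conditions for holomorphicity of real Kaehler submanifolds
in any codimension}
\author{Claude}
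\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit function $\phi$, with $\phi(s)=s$ for $s\leq 11$ and
$\phi(s)\sim s^{3/2}/6$, for which the following holds in every codimension
$p$. An isometric immersion $f\colon M^{2n}\to\R^{2n+p}$ of a Kaehler
manifold is holomorphic if its complex $s$-nullities satisfy
$\nu^c_s<2(n-\phi(s))$ for all $s\leq p$ of the same parity as $p$.
None of these inequalities can be relaxed. In particular, the
holomorphicity theorem of de Carvalho, Chion and Dajczer for $p\leq 11$
fails in every codimension $p\geq 12$, which answers their question.
The underlying estimate for flat bilinear forms also determines all
Gorenstein Hilbert functions of socle degree four over $\C$.
\end{abstract}

By a \emph{real Kaehler submanifold} we mean an isometric immersion
$f\colon M^{2n}\to\R^{2n+p}$ of a connected Kaehler manifold $(M^{2n},J)$
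with $n\geq 2$. It is \emph{holomorphic} if $p$ is even and
$f_*J=\tilde Jf_*$ for a constant orthogonal complex structure $\tilde J$
of $\R^{2n+p}$. We are concerned with pointwise conditions on the second
fundamental form $\a\colon TM\times TM\to N_fM$ that force this to happen.
Dajczer and Rodr\'{\i}guez \cite{DR} found one such condition, namely,
that the type number be at least three.

De Carvalho, Chion and Dajczer \cite{CCD} approached the question through
a complex version of the $s$-nullities of do Carmo and Dajczer \cite{CD}.
For a subspace $U\subset N_fM(x)$, let $\a_U$ be the $U$-component of $\a$
and set
$$
\Nc(\a_U)=\{Y\in T_xM:\a_U(X,Y)=\a_U(X,JY)=0
\;\mbox{for all}\;X\in T_xM\}.
$$
The \emph{complex $s$-nullity} $\nu^c_s(x)$ is the largest value of
$\dim\Nc(\a_U)$ among the subspaces $U$ of dimension $s$. They proved that
the inequalities
\be\label{old}
\nu^c_s(x)<2(n-s)\;\;\mbox{for all}\;\;x\in M^{2n}
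\;\mbox{and}\;1\leq s\leq p
\ee
imply that $f$ is minimal, and that $f$ is holomorphic if in addition
$p\leq 11$. They showed that their algebraic lemma breaks down in dimension
$12$, and asked whether the geometric conclusion nevertheless holds for
all $p$.

The subsequent structure theory has the same limitation. Chion and Dajczer
\cite{CD2} described the second fundamental form of a possibly nonminimal
real Kaehler submanifold for $p\leq 11$. In \cite{CD3} they applied this
to the conjecture of Yan and Zheng \cite{YZ}, according to which
$p\leq 11$ and $\nu^c_p<2(n-p)$ should yield, generically and locally, a
\emph{Kaehler extension}. This is a factorization of $f$ as a holomorphic
isometric embedding into a Kaehler manifold of larger dimension, followed
by an isometric immersion. They proved the conjecture for $p\leq 6$, and
under further assumptions for $7\leq p\leq 11$.
\vspace{1ex}

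In this paper we find the optimal replacement for \eqref{old} in every
codimension. Each integer $q\geq 1$ can be written in exactly one way as
\be\label{expansion}
q=\binom{m}{2}+j\;\;\mbox{with}\;\;1\leq j\leq m.
\ee
We put $\delta(0)=\delta(1)=0$ and define
$$
\delta(2q)=\delta(2q+1)=\binom{m-1}{3}+\binom{j-1}{2},
\qquad \phi(s)=s+\delta(s).
$$
Then $\phi(s)\sim s^{3/2}/6$ as $s\to\infty$, and the first values of
$\delta$ are
$$
\begin{array}{c|ccccccc}
s&0\mbox{--}11&12\mbox{--}17&18\mbox{--}19&20\mbox{--}25&
26\mbox{--}27&28\mbox{--}29&30\mbox{--}35\\ \hline
\delta(s)&0&1&2&4&5&7&10
\end{array}
$$

\begin{theorem}\label{main}
Let $f\colon M^{2n}\to\R^{2n+p}$ be a real Kaehler submanifold of
arbitrary codimension. Suppose that
$$
\nu^c_s(x)<2(n-\phi(s))
$$
at every $x\in M^{2n}$ and for every $1\leq s\leq p$ such that $p-s$ is
even. Then $p$ is even and $f$ is holomorphic.
\end{theorem}

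For $p\leq 11$ this gives the theorem of \cite{CCD} with about half of
its hypotheses; in that range the statement can also be deduced from
\cite{CD1} and \cite{CD2}. The next result shows that every single
inequality in Theorem \ref{main} is needed, with exactly the stated
constant.

\begin{theorem}\label{sharp}
Let $1\leq h\leq p$ with $p-h$ even. There is a minimal real Kaehler
submanifold $f\colon M^{2n}\to\R^{2n+p}$, of substantial codimension and
not holomorphic on any open subset, such that at every point
$$
\nu^c_h=2(n-\phi(h))\quad\mbox{and}\quad
\nu^c_s<2(n-\phi(s))\;\;\mbox{for all}\;\;1\leq s\leq p,\;s\neq h.
$$
If $h=m(m+1)$ with $m\geq 3$, then $M^{2n}$ can be taken to be $\C^n$
with a complete metric.
\end{theorem}

It follows that the question in \cite{CCD} has a negative answer. Moreover,
the bound $11$ in the conjecture of Yan and Zheng cannot be raised. The
counterexamples in \cite{CCD} are bilinear forms, whereas the following
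ones are submanifolds.

\begin{corollary}\label{twelve}
For each $p\geq 12$ there is a minimal real Kaehler submanifold of
codimension $p$ that satisfies \eqref{old}, although no open subset of it
is holomorphic or has a Kaehler extension. For $p=12$ there is a complete
example $f\colon\C^{13}\to\R^{38}$ given by polynomials of degree three.
\end{corollary}

Theorem \ref{main} is derived from a pointwise statement. For $p\leq 11$
it is due to Chion and Dajczer \cite{CD2}, and the proof given here is
independent of theirs.

\begin{theorem}\label{structure}
Let $f\colon M^{2n}\to\R^{2n+p}$ be a real Kaehler submanifold and
$x\in M^{2n}$. There are an orthogonal decomposition $N_fM(x)=L\oplus P$
and an orthogonal complex structure $\J$ on $L$ such that
$$
\J\a_L(X,Y)=\a_L(X,JY)\quad\mbox{and}\quad
\dim\Nc(\a_P)\geq 2(n-\phi(\dim P)),
$$
where $X,Y\in T_xM$. Moreover, $L$ lies in the span of the values of $\a$.
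\end{theorem}

The reason for the number $11$ is that a flat symmetric bilinear form is
essentially the multiplication of a Gorenstein algebra with Hilbert
function $(1,r,h,r,1)$. Stanley \cite{St} found such an algebra with
$(r,h)=(13,12)$, and Migliore and Zanello \cite{MZ} proved that $h<r$ is
impossible for $r\leq 12$. The asymptotic behavior of the least possible
$h$ for given $r$ was conjectured by Stanley and established in \cite{MNZ}.
Exact values for certain small $r$ were obtained in \cite{AMS} and
\cite{BGIZ}, but to our knowledge there was no general formula. Our
estimate provides one.

\begin{corollary}\label{gorenstein}
Let $r$ and $h$ be positive integers. There is a standard graded Artinian
Gorenstein $\C$-algebra with Hilbert function $(1,r,h,r,1)$ if and only if
$r\leq\phi(h)$ and $h\leq\binom{r+1}{2}$.
\end{corollary}

The values $h=m(m+1)$ give the case of socle degree four of the full
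Perazzo conjecture of \cite{BGIZ}. A proof of that conjecture is announced
in \cite{Ca}, and is not used here.

\section{The proofs}

We begin with the algebra. Vector spaces are complex and finite dimensional
unless otherwise stated, and an \emph{inner product} is a nondegenerate
symmetric bilinear form. A subspace is \emph{isotropic} if the inner product
vanishes identically on it.

For $q$ as in \eqref{expansion} set
$g(q)=\binom{m+1}{3}+\binom{j+1}{2}$, and let $g(0)=0$. Pascal's rule gives
\be\label{numbers}
g(q)-q=\binom{m}{3}+\binom{j}{2},\qquad m+g(q)=\phi(2q)
\ee
and
\be\label{jump}
\delta(2q)-\delta(2q-2)=\max\{j-2,0\}.
\ee
In particular $\delta$ is nondecreasing. Also $g$ is increasing and
$g(\binom{k+1}{2})=\binom{k+2}{3}$.

\begin{lemma}\label{cubics}
Let $\mathcal{C}$ be a vector space of dimension $d\geq 1$ of cubic forms
on $V$.
\begin{itemize}
\item[(i)] If the first partial derivatives of the elements of
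$\mathcal{C}$ span a space of dimension at most $\tau$, then $d\leq g(\tau)$.
\item[(ii)] If $k=\max_{v\in V}\dim\{dC_v:C\in\mathcal{C}\}$, then
$d\leq\binom{k+2}{3}$.
\end{itemize}
\end{lemma}

\proof Macaulay's theorem \cite[Theorem 4.2.10]{BH} states that a standard
graded algebra $A$ satisfies $\dim A_3\leq g(\dim A_2)$. Let $A$ be the ring
of differential operators with constant coefficients on $V$ modulo the
annihilator of $\mathcal{C}$. Then $\dim A_3=d$ and $\dim A_2\leq\tau$,
and (i) follows.

For (ii), let $\Psi\colon V\to\C^d$ have as components a basis of
$\mathcal{C}$. Choose $v$ such that $\Psi(v)\neq 0$ and $d\Psi_v$ has the
maximal rank $k$. Since $d\Psi_v(v)=3\Psi(v)\neq 0$, there is a
$k$-dimensional subspace $V'$ containing $v$ on which $d\Psi_v$ is
injective. By the constant rank theorem, $\Psi(V')$ contains the image of
a neighborhood of $v$ in $V$. Hence an element of $\mathcal{C}$ that
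vanishes on $V'$ vanishes near $v$, and is zero. Thus $\mathcal{C}$ embeds
in the space of cubic forms on $V'$.\qed

The sequences in the next lemma are familiar from Kronecker's theory of
singular pencils. The last assertion is a basic observation of Moore
\cite{Mo}.

\begin{lemma}\label{chains}
Let $\gamma\colon V_1\times V_2\to W$ be bilinear, and let $x\in V_1$ be
such that $\gamma(x,V_2)$ has maximal dimension. If $\gamma(x,e_0)=0$ and
$v\in V_1$, there are $e_1,e_2,\ldots\in V_2$ with
$$
\gamma(x,e_{i+1})=\gamma(v,e_i)\;\;\mbox{for all}\;\;i\geq 0.
$$
In particular, $\gamma(V_1,e_0)\subset\gamma(x,V_2)$.
\end{lemma}

\proof The linear maps $\gamma(x-\epsilon v,\cdot\,)$ have constant rank
for small $\epsilon\in\C$, so their kernels form a holomorphic vector bundle.
Take a local section $e(\epsilon)=\sum_ie_i\epsilon^i$ through $e_0$ and
expand the identity $\gamma(x-\epsilon v,e(\epsilon))=0$.\qed

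Let $\beta\colon V\times V\to W$ be a symmetric bilinear form with values in
a space with an inner product. We write $xy=\beta(x,y)$, and denote by $EE'$
the span of the products of elements of two subspaces $E,E'\subset V$.
The form $\beta$ is \emph{flat} if
$$
[x,y,z,w]=\<xy,zw\>
$$
is symmetric in its four arguments. In that case we set
$$
K(\beta)=\{e\in V:[e,x,y,z]=0\;\mbox{for all}\;x,y,z\in V\}.
$$

The following estimate is the main step of the paper. We allow a subspace
$E$ because this is needed both for nonminimal immersions and for the
examples.

\begin{proposition}\label{key}
Let $\beta\colon V\times V\to W$ be a flat symmetric bilinear form and
$E\subset V$ a subspace with $E\cap K(\beta)=0$. If $VE$ is contained in a
nondegenerate subspace $W_0\subset W$ of dimension $h$, then
$\dim E\leq\phi(h)$.
\end{proposition}

\proof Choose $x\in V$ such that $xE$ has maximal dimension, and set
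$$
E_0=\{e\in E:xe=0\},\quad d=\dim E_0,\quad\U=VE_0,\quad\tau=\dim\U.
$$
For $e\in E_0$ we have $\<ye,xz\>=\<xe,yz\>=0$, that is, $\U\perp xV$.
Since $\U$ and $xE$ lie in $W_0$, we obtain $\dim xE\leq h-\tau$. Thus
\be\label{first}
\dim E\leq h+d-\tau.
\ee
It suffices to prove that $d-\tau\leq\delta(h)$, and we may assume $d\geq 1$.
Lemma \ref{chains} applied to $\beta|_{V\times E}$ gives $\U\subset xE$,
and hence $\U$ is isotropic.

Since $E\cap K(\beta)=0$, the cubic forms $C_e(y)=[e,y,y,y]$, $e\in E_0$,
form a space of dimension $d$. We have
$$
d(C_e)_y(z)=3[e,y,y,z]=3\<ze,yy\>.
$$
So their first partial derivatives are among the quadratic forms
$y\mapsto\<\xi,yy\>$ with $\xi\in\U$. Let $k\geq 1$ be the number in part
(ii) of Lemma \ref{cubics}. That lemma yields
\be\label{second}
d\leq g(\tau')\;\;\mbox{where}\;\;
\tau'=\min\Big\{\tau,\binom{k+1}{2}\Big\}\geq 1.
\ee

We claim that
\be\label{third}
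h\geq 2(\tau+k+1).
\ee
For this we enlarge $\U$ to an isotropic subspace of $W_0$ of dimension at
least $\tau+k+1$. Fix $v\in V$ such that the linear forms
$[e,v,v,\cdot\,]$, $e\in E_0$, span a space of dimension $k$, and such that
$C_e(v)\neq 0$ for some $e\in E_0$. Both conditions hold for generic $v$.
Call a sequence $(e_i)_{i\geq 0}$ in $E$ a \emph{chain} if
$$
xe_0=0\;\;\mbox{and}\;\;xe_{i+1}=ve_i\;\;\mbox{for all}\;\;i\geq 0.
$$
By Lemma \ref{chains}, every element of $E_0$ starts a chain. For two chains
$(e_i)$ and $(e'_i)$, flatness gives
$$
\<xe_{i+1},xe'_l\>=\<ve_i,xe'_l\>=\<xe_i,ve'_l\>=\<xe_i,xe'_{l+1}\>.
$$
By iteration, $\<xe_i,xe'_l\>=\<xe_0,xe'_{i+l}\>=0$. Since $\U$ is isotropic
and orthogonal to $xV$, the subspace $I\subset W_0$ spanned by $\U$ and the
vectors $xe_i$ from all chains is isotropic.

Define $\Phi\colon I\to V^*$ by $\Phi(\xi)(z)=\<\xi,xz\>$. Then
$\U\subset\ker\Phi$. For any chain we have
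$$
\Phi(xe_2)(z)=[x,x,e_2,z]=[x,v,e_1,z]=[v,v,e_0,z].
$$
These linear forms span a space of dimension $k$, and they all vanish at
$z=x$ because $xe_0=0$. On the other hand,
$$
\Phi(xe_3)(x)=[x,x,x,e_3]=[v,v,v,e_0]=C_{e_0}(v),
$$
which is nonzero for a suitable $e_0$. Hence $\Phi$ has rank at least $k+1$,
and $\dim I\geq\tau+k+1$. This proves \eqref{third}.

Finally, write $\tau'=\binom{a}{2}+b$ with $1\leq b\leq a$. Then $a\leq k$,
and \eqref{third} gives
$$
h/2\geq\tau'+a+1=\binom{a+1}{2}+(b+1).
$$
From the monotonicity of $\delta$, \eqref{numbers} and \eqref{second} we
conclude that
$$
\delta(h)\geq\binom{a}{3}+\binom{b}{2}=g(\tau')-\tau'\geq d-\tau,
$$
as required.\qed

We turn to a real Kaehler submanifold $f\colon M^{2n}\to\R^{2n+p}$. At
$x\in M^{2n}$ write $T=T_xM\otimes\C=V\oplus\bar V$, where $V$ is the
$i$-eigenspace of $J$. We extend $\a$ and the metrics complex bilinearly.
The curvature operators $R(X,Y)$ preserve the isotropic subspace $V$.
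Therefore, the Gauss equation gives
\be\label{gauss}
\<\a(X,Z),\a(Y,Z')\>=\<\a(X,Z'),\a(Y,Z)\>
\ee
for all $X,Y\in T$ and $Z,Z'\in V$. For a real subspace $U\subset N_fM(x)$,
let $\varrho(U)$ be the complex codimension in $V$ of
$\{Z\in V:\a(T,Z)\perp U\}$. The map $Y\mapsto Y-iJY$ identifies
$\Nc(\a_U)$ with this subspace, so that
\be\label{rank}
\dim\Nc(\a_U)=2(n-\varrho(U)).
\ee

\noindent\emph{Proof of Theorem \ref{structure}:}
Let $\Sp\subset N_fM(x)\otimes\C$ be the span of $\a(T,V)$, and set
$\Rad=\Sp\cap\Sp^\perp$. As $\Rad$ is isotropic, $\Rad\cap\bar\Rad=0$.
Thus $\Rad\oplus\bar\Rad$ is the complexification $L_\C$ of a real subspace
$L$ of the span of $\a$. Let $P=L^\perp$, and let $\J$ be the orthogonal
complex structure on $L$ with $i$-eigenspace $\Rad$. Since
$\Sp\subset\Rad^\perp=\Rad\oplus P_\C$, we have $\a_L(T,V)\subset\Rad$.
This says that $\J\a_L(X,Y)=\a_L(X,JY)$. It also shows that $\a_L$
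contributes nothing to either side of \eqref{gauss}. In particular,
$\beta=\a_P|_{V\times V}$ is flat. It remains to prove that
$\varrho(P)\leq\phi(\dim P)$.

The span of $\a(\bar V,V)$ is invariant under conjugation, and so it is the
complexification of a real subspace $H$. We have $H\subset P$ because
$H_\C\subset\Rad^\perp\cap\bar\Rad^\perp$. Set $r=\dim H$ and
$$
V_0=\{Z\in V:\a(\bar V,Z)=0\}.
$$
We first show that $\codim V_0\leq r$, by the argument of Proposition 7 in
\cite{CCD}. Take $X\in\bar V$ such that $\a(X,V)\subset H_\C$ has maximal
dimension, and let $Z\in V$ satisfy $\a(X,Z)=0$. The subspace $\a(\bar V,Z)$
is contained in $\a(X,V)$ by Lemma \ref{chains}, and orthogonal to it by
\eqref{gauss}. Hence it is isotropic, and the real vector $\a(\bar Z,Z)$
vanishes. Now \eqref{gauss} gives
$$
\|\a(\bar Y,Z)\|^2=\<\a(\bar Y,Z),\a(\bar Z,Y)\>
=\<\a(\bar Y,Y),\a(\bar Z,Z)\>=0
$$
for all $Y\in V$. Thus $V_0$ is the kernel of $\a(X,\cdot\,)|_V$, and
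$\codim V_0\leq r$.

Taking $Z\in V_0$ and $Y\in\bar V$ in \eqref{gauss}, we see that
$\a(V,V_0)\perp H$. Therefore $\beta(V,V_0)$ lies in the nondegenerate
subspace $W_0=(P\cap H^\perp)_\C$, of dimension $\dim P-r$.
If $Z\in V_0\cap K(\beta)$, then $\a(V,Z)$ is orthogonal to $\a(V,V)$ and
to $H$, and so is contained in $\Rad$. As $\a(\bar V,Z)=0$, it follows that
$\a_P(T,Z)=0$. Let $E$ be a complement of $V_0\cap K(\beta)$ in $V_0$.
Then Proposition \ref{key} yields
$$
\varrho(P)\leq r+\dim E\leq r+\phi(\dim P-r)\leq\phi(\dim P),
$$
where the last inequality holds since $\delta$ is nondecreasing.\qed

\noindent\emph{Proof of Theorem \ref{main}:}
We keep the notation of the preceding proof. At any point, $s=\dim P$ has
the parity of $p$. If $s\geq 1$, then $\nu^c_s\geq 2(n-\phi(s))$, contrary
to the assumption. Hence $P=0$ everywhere. Consequently $p$ is even,
$\a(\bar V,V)=0$, and the spaces $\Sp=\Rad$ form a subbundle of rank $p/2$
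with $\Sp^\perp=\Sp$.

From here on the argument is known (see \cite{CD1}), and we include it for
completeness. The tensor $\nabla^\perp\a$ is symmetric by the Codazzi
equation. It vanishes when one argument is in $V$ and another in $\bar V$,
because these bundles are parallel and $\a(\bar V,V)=0$. Given
$Z_1,\ldots,Z_5\in V$ and $\{a,b,c,d,e\}=\{1,\ldots,5\}$, set
$$
\theta_{ab}=\<\a(Z_a,Z_b),(\nabla^\perp_{Z_e}\a)(Z_c,Z_d)\>.
$$
This depends only on the set $\{a,b\}$. Differentiating
$\<\a(Z_a,Z_b),\a(Z_c,Z_d)\>=0$ in the direction $Z_e$ gives
$\theta_{ab}=-\theta_{cd}$. Then
$$
\theta_{12}=-\theta_{34}=\theta_{15}=-\theta_{23}=\theta_{45}=-\theta_{12},
$$
and $\theta_{12}=0$. Thus $(\nabla^\perp_X\a)(V,V)\subset\Sp^\perp=\Sp$ for
all $X\in T$, that is, $\Sp$ is parallel in the normal connection.

For $\xi\in\Sp$ the shape operator satisfies
$\<A_\xi X,Z\>=\<\a(X,Z),\xi\>=0$ for all $Z\in V$, and hence $A_\xi X\in V$.
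The Gauss and Weingarten formulas now show that $\Lambda=f_*V\oplus\Sp$ is
a constant subspace of $\C^{2n+p}$. It is isotropic of half the dimension.
The orthogonal complex structure of $\R^{2n+p}$ whose $i$-eigenspace is
$\Lambda$ makes $f$ holomorphic.\qed

\begin{remarks}{\em
$(1)$ If $VV=W$, then $K(\beta)$ is the nullity space of $\beta$. So
Proposition \ref{key} says, in particular, that the nullity has codimension
at most $\phi(\dim W)$. For $\dim W\leq 11$ this is the estimate of
Proposition 10 in \cite{CCD}, in complex notation.
\vspace{1ex}

\noindent $(2)$ In the proof of Proposition \ref{key}, the inequality
$d>\tau$ forces $\tau\geq 3$ and $k\geq 2$. Then \eqref{third} gives
$h\geq 12$, which accounts for the threshold without any analysis of cases.
}\end{remarks}

\section{Counterexamples}

We first show that every flat symmetric bilinear form is the second
fundamental form of a minimal real Kaehler submanifold. Then we produce
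forms for which Proposition \ref{key} is an equality, and estimate their
$s$-nullities.

A \emph{Euclidean form} of a space $W$ with an inner product is a real
subspace $W_\R$ such that $W=W_\R\oplus iW_\R$ and on which the inner product
is real and positive definite. As usual in this subject (see \cite{DG} and
\cite{APS}), the immersion is obtained as the real part of an isotropic
holomorphic map. We allow $n=1$ in the next statement; for $V=W=\C$ the
construction gives Enneper's surface.

\begin{proposition}\label{realize}
Let $\beta\colon V\times V\to W$ be a flat symmetric bilinear form with
$\dim V=n$ and $\dim W=h$, and let $W_\R$ be a Euclidean form of $W$. There
is a polynomial immersion $f\colon M=V\to\R^{2n+h}$ of degree at most three
that induces a complete Kaehler metric and satisfies $\a(\bar V,V)=0$.
For each $z\in V$ there is an isometry
$\iota_z\colon W\to N_fM(z)\otimes\C$ such that
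$$
\a(v,w)=\iota_z(vw)\;\;\mbox{for all}\;\;v,w\in V=T^{1,0}_zM.
$$
Moreover, $\iota_0(W_\R)=N_fM(0)$.
\end{proposition}

\proof Endow $\E=V\oplus W\oplus V^*$ with the inner product
$$
\<(v,\xi,\lambda),(v',\xi',\lambda')\>=\<\xi,\xi'\>-\lambda(v')-\lambda'(v).
$$
Let $\R^{2n+h}\subset\E$ be the sum of $W_\R$ and a Euclidean form of
$V\oplus V^*$, and take conjugates with respect to it. Define
$$
F(z)=\Big(z,\;\frac{1}{2}zz,\;\frac{1}{6}[z,z,z,\cdot\,]\Big)
\quad\mbox{and}\quad f=F+\bar F.
$$
Then $dF_z(v)=(v,zv,\frac{1}{2}[z,z,v,\cdot\,])$, and flatness gives
$$
\<dF_z(v),dF_z(w)\>=\<zv,zw\>-[z,z,v,w]=0.
$$
Thus $D_z=dF_z(V)$ is isotropic of dimension $n$. It follows that $f$ is an
immersion and that the induced metric is Kaehler, with potential
$\<F,\bar F\>$. Since the first component of $dF_z(v)$ is $v$, this metric
dominates a constant Hermitian metric on $V$, and is complete. The mixed
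derivatives $\partial_v\partial_{\bar w}f$ vanish, so $\a(\bar V,V)=0$. In
particular, $f$ is minimal.

We have $\partial_v\partial_wf=\psi_z(vw)$, where
$\psi_z(\xi)=(0,\xi,\<\xi,z\,\cdot\,\>)$. The map $\psi_z\colon W\to\E$
preserves inner products, and its image lies in
$D_z^\perp=D_z\oplus(N_fM(z)\otimes\C)$. The projection of $D_z^\perp$ onto
the second summand also preserves inner products. Hence the normal component
$\iota_z$ of $\psi_z$ is an isometry with the required property. At $z=0$ we
have $D_0\oplus\bar D_0=V\oplus V^*$, and $\iota_0$ is the inclusion of
$W$.\qed

The forms we use come from Stanley's trivial extensions \cite{St}; see also
\cite{MNZ} and \cite{BGIZ}. In submanifold theory, flat symmetric forms with
unexpectedly small nullity were first constructed by Dajczer and Florit
\cite{DF}.

Let $\Gamma$ be a finite set of cubic monomials, and let $R$ be the quotient
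of the polynomial ring by the monomials of positive degree that divide no
element of $\Gamma$. Given $t\geq 0$, set
$$
V=R_1\oplus R_3^*\oplus\C^t\quad\mbox{and}\quad
W=R_2\oplus R_2^*\oplus\C^t,
$$
where $R_i$ is the part of degree $i$. Endow $W$ with the inner product
$$
\<(a,\lambda,c),(a',\lambda',c')\>
=\lambda(a')+\lambda'(a)+\sum_ic_ic'_i,
$$
and define $\beta=\beta_{\Gamma,t}\colon V\times V\to W$ by
$$
(u,y,z)(u',y',z')=\big(uu',\;y(u'\,\cdot\,)+y'(u\,\cdot\,),\;
(z_iz'_i)_{1\leq i\leq t}\big).
$$
For four vectors $v^l=(u^l,y^l,z^l)$ we obtain
$$
[v^1,v^2,v^3,v^4]=\sum_{l=1}^4y^l\Big(\prod_{l'\neq l}u^{l'}\Big)
+\sum_{i=1}^tz^1_iz^2_iz^3_iz^4_i,
$$
so that $\beta$ is flat. Every monomial in the bases of $R_1$ and $R_2$
divides an element of $\Gamma$, which implies $K(\beta)=0$ and $VV=W$.
Therefore Proposition \ref{key}, with $t=0$, gives
\be\label{monomial}
\dim R_1+\dim R_3\leq\phi(2\dim R_2).
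\ee

For $q$ as in \eqref{expansion}, let $\Gamma_q$ consist of all cubic
monomials in $u_1,\ldots,u_{m-1}$ together with all cubic monomials in
$u_1,\ldots,u_{j-1},u_m$. Then $R_1,R_2,R_3$ have dimensions $m,q,g(q)$,
respectively. By \eqref{numbers}, equality holds in \eqref{monomial}.

\begin{lemma}\label{superadditive}
If $s,s'\geq 6$, then $\phi(s+s')>\phi(s)+\phi(s')$.
\end{lemma}

\proof Let $a=\lfloor s/2\rfloor$ and $b=\lfloor s'/2\rfloor$. Take
$\Gamma_a$ in the variables $u_1,u_2,u_3,\ldots$ and $\Gamma_b$ in the
variables $u_1,w_2,w_3,\ldots$, so that only $u_1$ is shared. Since
$a,b\geq 3$, each set contains all cubic monomials in its first two
variables. Let $\Gamma$ be their union together with $u_1u_2w_2$,
$u_2^2w_2$ and $u_2w_2^2$. The only new quadratic divisor is $u_2w_2$,
while $u_1,u_1^2,u_1^3$ are common to both parts. Hence
$$
\dim R_2=a+b\quad\mbox{and}\quad\dim R_1+\dim R_3=\phi(2a)+\phi(2b)+1.
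$$
Now \eqref{monomial} gives
$\delta(s+s')\geq\delta(2a+2b)>\delta(2a)+\delta(2b)
=\delta(s)+\delta(s')$.\qed

We attach a form $\beta_h=\beta_{\Gamma,t}$ to each $h\geq 1$. If
$h\leq 11$, take $\Gamma=\emptyset$ and $t=h$. If $h\geq 12$, let $q$ be the
least integer with $\delta(2q)=\delta(h)$, and take $\Gamma=\Gamma_q$ and
$t=h-2q$. In both cases
$$
\dim W=h\quad\mbox{and}\quad\dim V=\phi(h).
$$
In the second case $j\geq 3$ by \eqref{jump}. Then a nonzero element of
$R_1$ or $R_2$ has nonzero image in one of the polynomial rings
$\C[u_1,\ldots,u_{j-1},u_m]$ or, if $j<m$, $\C[u_1,\ldots,u_{m-1}]$.
In degrees at most three these are quotients of $R$, and each has at least
three variables. Consequently,
\be\label{growth}
\dim aR_1\geq 3\;\;\mbox{if}\;\;0\neq a\in R_2,\qquad
\dim uR_2\geq 6\;\;\mbox{if}\;\;0\neq u\in R_1.
\ee
For $\Gamma=\emptyset$ this holds vacuously.

A \emph{coordinate subspace} of $V$ or $W$ is one spanned by part of the
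standard basis of the summand $\C^t$. For a subspace $U\subset W$ we set
$E(U)=\{e\in V:Ve\perp U\}$.

\begin{proposition}\label{nullities}
For the form $\beta_h$, let $U\subset W$ be a nondegenerate subspace of
dimension $0<s<h$. If $\codim E(U)\leq\phi(s)$, then $U$ or $U^\perp$ is a
coordinate subspace.
\end{proposition}

\proof Set $E=E(U)$ and $s'=h-s$. Since $VE\subset U^\perp$, the assumption
and Proposition \ref{key} give
\be\label{squeeze}
\phi(h)-\phi(s)\leq\dim E\leq\phi(s').
\ee
By Lemma \ref{superadditive}, either $s\leq 5$ or $s'\leq 5$.
\vspace{1ex}

\noindent\emph{Case $s\leq 5$.} Here $\codim E\leq s$. For
$\xi=(a,\lambda,c)\in U$, the symmetric form
$$
\<\xi,(u,y,z)(u',y',z')\>=\lambda(uu')+y(au')+y'(au)+\sum_ic_iz_iz'_i
$$
has $E$ in its kernel, and thus has rank at most $5$. It vanishes on
$R_3^*\times R_3^*$, and its restriction to $R_1\times R_3^*$ has rank
$\dim aR_1$. So its rank is at least $2\dim aR_1$, and \eqref{growth} gives
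$a=0$. Hence $U\subset R_2^*\oplus\C^t$.

Now $U\cap R_2^*$ is orthogonal to $U$, and therefore zero. Thus $U$
projects injectively to $\C^t$, and the smallest coordinate subspace $C$
containing the projection has $\dim C\geq s$. Let $E'\subset R_1$ be the
common kernel of the forms $\lambda(uu')$ for $(0,\lambda,c)\in U$. The
formula above shows that
$$
\codim E=\dim R_1/E'+\dim C.
$$
It follows that $\dim C=s$ and $E'=R_1$. Then all the $\lambda$'s vanish,
and $U=C$.
\vspace{1ex}

\noindent\emph{Case $s'\leq 5$.} If $(u,y,z)\in E$, then $VE$ contains the
subspace $\{y'(u\,\cdot\,):y'\in R_3^*\}$ of $R_2^*$, whose dimension is
$\dim uR_2$. As $\dim VE\leq 5$, we obtain $u=0$ from \eqref{growth}.
Hence $E\subset R_3^*\oplus\C^t$. Let $E''$ be its projection to $R_3^*$,
and $C$ the smallest coordinate subspace containing its projection to $\C^t$.
Then $VE=I\oplus C$, where $I\subset R_2^*$ is spanned by the
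$y(u\,\cdot\,)$ with $y\in E''$ and $u\in R_1$.

Since $I\perp VE$ and both lie in the nondegenerate space $U^\perp$, we have
$$
2\dim I+\dim C\leq s'.
$$
In particular $\dim I\leq 2$. Part (i) of Lemma \ref{cubics}, applied to the
cubic forms $u\mapsto y(u^3)$ with $y\in E''$, gives
$\dim E''\leq g(\dim I)=\dim I$. Using \eqref{squeeze} and the monotonicity
of $\delta$, we obtain
$$
s'\leq\dim E\leq\dim I+\dim C\leq s'-\dim I.
$$
Thus $I=0$ and $\dim C=s'$, that is, $U^\perp=C$.\qed

\noindent\emph{Proof of Theorem \ref{sharp}:}
Consider $\beta_h$. We first choose a Euclidean form of $W$ for which no
coordinate subspace $C\neq 0,W$ is invariant under conjugation. Start with
a Euclidean form $W'_\R$ containing the standard basis of $\C^t$. For each
such $C$, the elements $\sigma$ of the connected complex group $SO(W)$ for
which $\sigma^{-1}C$ is invariant under the conjugation of $W'_\R$ form a
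real analytic subset. This subset is proper: it does not contain a rotation
by a nonzero imaginary angle in the plane spanned by a real unit vector of
$C$ and one of $C^\perp$. Take $\sigma$ outside these finitely many subsets,
and set $W_\R=\sigma W'_\R$.

Let $f_0\colon V\to\R^{2\phi(h)+h}$ be the immersion given by Proposition
\ref{realize}. If $U$ is a real normal subspace at $z$, then
$\iota_z^{-1}(U_\C)$ is nondegenerate and
$$
\varrho(U)=\codim E(\iota_z^{-1}(U_\C)).
$$
For the full normal space this equals $\phi(h)$, because $K(\beta_h)=0$.
At $z=0$, both $\iota_0^{-1}(U_\C)$ and its orthogonal complement are
invariant under conjugation. So Proposition \ref{nullities} gives
\be\label{strict}
\varrho(U)>\phi(\dim U)\;\;\mbox{whenever}\;\;0<\dim U<h.
\ee
Since $\varrho$ is lower semicontinuous and Grassmannians are compact,
\eqref{strict} holds at all points of a ball $M_0$ centered at $0$. If $t=0$,
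the only coordinate subspace is zero and we may take $M_0=V$. This is the
case when $h=m(m+1)$ with $m\geq 3$.

Fix $k>\phi(p)$, and let $f_1\colon\C^k\to\C^{k+1}$ be the graph of
$z_1^2+\cdots+z_k^2$. It is complete, and its shape operator in any nonzero
normal direction is nonsingular. Let $f$ be the extrinsic product of
$f_0|_{M_0}$ and $(p-h)/2$ copies of $f_1$. If $p=1$, add a Euclidean factor
$\C$ in order to have $n\geq 2$. Then $f$ is a minimal real Kaehler
submanifold of codimension $p$.

If a normal subspace $U$ of $f$ is not contained in the normal space of
$f_0$, then some vector of $U$ has a nonzero component normal to a copy of
$f_1$. Hence $\varrho(U)\geq k>\phi(p)$. Otherwise, $\varrho(U)$ is the same
as for $f_0$. In view of \eqref{rank} and \eqref{strict}, the complex
$s$-nullities are as stated. As $\varrho(U)\geq 1$ for every line $U$, the
second fundamental form spans the normal space at every point, and the
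codimension is substantial. Finally, the values of the second fundamental
form of a holomorphic immersion on pairs of vectors of type $(1,0)$ span an
isotropic subspace. This fails for $f$ at every point, since $VV=W$ for
$\beta_h$.\qed

\noindent\emph{Proof of Corollary \ref{twelve}:}
Take $h=p\geq 12$ in the construction above. Then $f=f_0|_{M_0}$ and
$n=\phi(p)>p$, so \eqref{old} holds. For $p=12$ we have $n=13$ and $M_0=V$,
and $\Gamma$ consists of the ten cubic monomials in three variables.

Suppose that $f=G\circ\psi$ on an open subset, where $\psi$ is a holomorphic
isometric embedding of positive codimension into a Kaehler manifold and $G$
is an isometric immersion. The normal vectors to $\psi$ of type $(1,0)$ form
a nonzero isotropic space containing $\a^\psi(V,V)$. Its image by $G_*$ is
then a nonzero subspace of $N_fM\otimes\C$ orthogonal to $\a(V,V)$. This is
impossible because $\a(V,V)$ spans $N_fM\otimes\C$.\qed

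\noindent\emph{Proof of Corollary \ref{gorenstein}:}
Let $A$ be a Gorenstein algebra as in the statement. The pairings
$A_i\times A_{4-i}\to A_4\cong\C$ are perfect, so the multiplication
$\beta\colon A_1\times A_1\to A_2$ is flat with $K(\beta)=0$. Proposition
\ref{key} gives $r\leq\phi(h)$, and $h\leq\binom{r+1}{2}$ is clear.

For the converse, fix $r$ and let $h_0$ be the least integer with
$r\leq\phi(h_0)$. Zanello \cite[Corollary 2.4]{Za} proved that the possible
values of $h$ are all the integers between the least one and
$\binom{r+1}{2}$. Hence it suffices to realize $h_0$. If $\beta$ is a flat
symmetric form with $K(\beta)=0$, the apolar algebra of the quartic
$[v,v,v,v]$ is Gorenstein with Hilbert function $(1,\dim V,h',\dim V,1)$,
where $h'\leq\dim W$. So we only need such a form with $\dim V=r$ and
$\dim W\leq h_0$, since then $h'=h_0$ by the first part.

If $r=\phi(h_0)$, take $\beta_{h_0}$. Otherwise
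$\phi(h_0-1)<r<\phi(h_0)$, and \eqref{jump} shows that $h_0=2q$ with
$j\geq 3$ and $\phi(h_0)-r\leq j-2$. Remove from $\Gamma_q$ exactly
$\phi(h_0)-r$ of the monomials $u_iu_m^2$, $1\leq i<j$. This leaves $R_1$
unchanged and does not enlarge $R_2$. For the resulting set $\Gamma$, the
form $\beta_{\Gamma,0}$ is as required.\qed

\begin{thebibliography}{99}

\bibitem{AMS} J. Ahn, J. Migliore and Y.-S. Shin,
\emph{Green's theorem and Gorenstein sequences}, arXiv:1609.04650.

\bibitem{APS} C. Arezzo, G. P. Pirola and M. Solci,
\emph{The Weierstrass representation for pluriminimal submanifolds},
arXiv:math/0104124.

\bibitem{BGIZ} L. Bezerra, R. Gondim, G. Ilardi and G. Zappal\`a,
\emph{On minimal Gorenstein Hilbert functions}, arXiv:2206.05572.

\bibitem{BH} W. Bruns and J. Herzog,
\emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{Ca} A. Capasso,
\emph{CW-complexes and minimal Hilbert vector of graded Artinian Gorenstein
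algebras}, arXiv:2502.13276.

\bibitem{CD} M. do Carmo and M. Dajczer,
\emph{Conformal rigidity}, Amer. J. Math. 109 (1987), 963--985.

\bibitem{CCD} A. de Carvalho, S. Chion and M. Dajczer,
\emph{Holomorphicity of real Kaehler submanifolds}, arXiv:1909.09989.

\bibitem{CD1} S. Chion and M. Dajczer,
\emph{Real Kaehler submanifolds in codimension up to four},
arXiv:2204.11287.

\bibitem{CD2} S. Chion and M. Dajczer,
\emph{The second fundamental form of the real Kaehler submanifolds},
arXiv:2302.12038.

\bibitem{CD3} S. Chion and M. Dajczer,
\emph{Non-holomorphic Kaehler submanifolds of Euclidean space},
arXiv:2312.07287.

\bibitem{DF} M. Dajczer and L. Florit,
\emph{A counterexample to a conjecture on flat bilinear forms},
Proc. Amer. Math. Soc. 132 (2004), 3703--3704.

\bibitem{DG} M. Dajczer and D. Gromoll,
\emph{Real Kaehler submanifolds and uniqueness of the Gauss map},
J. Differential Geom. 22 (1985), 13--28.

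\bibitem{DR} M. Dajczer and L. Rodr\'{\i}guez,
\emph{Rigidity of real Kaehler submanifolds},
Duke Math. J. 53 (1986), 211--220.

\bibitem{MNZ} J. Migliore, U. Nagel and F. Zanello,
\emph{On the degree two entry of a Gorenstein $h$-vector and a conjecture
of Stanley}, arXiv:math/0609414.

\bibitem{MZ} J. Migliore and F. Zanello,
\emph{Stanley's nonunimodal Gorenstein $h$-vector is optimal},
arXiv:1512.01433.

\bibitem{Mo} J. D. Moore,
\emph{Submanifolds of constant positive curvature I},
Duke Math. J. 44 (1977), 449--484.

\bibitem{St} R. Stanley,
\emph{Hilbert functions of graded algebras},
Adv. Math. 28 (1978), 57--83.

\bibitem{YZ} J. Yan and F. Zheng,
\emph{An extension theorem for real K\"ahler submanifolds in codimension
four}, arXiv:1210.3772.

\bibitem{Za} F. Zanello,
\emph{Interval conjectures for level Hilbert functions}, arXiv:0705.0806.

\end{thebibliography}

\end{document}
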